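\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Algebraic entropy of Hietarinta-Viallet type equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recurrence $x_n+x_{n-N}=\sum_j a_j/x_{n-j}^{k_j}$, which contains the extended Hietarinta-Viallet equation.
For every choice of the parameters, we express its algebraic entropy through a single singularity pattern.
We evaluate the entropy in closed form for all orders and all exponents when the coefficients are positive, and for all complex coefficients when the exponents are equal, or are at least two and of the same parity.
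In particular we prove a conjecture of Kamiya, Kanki, Mase and Tokihiro, and find its exact range of validity for even exponents.
For exponents of mixed parity, we show that special coefficients can produce infinitely many different entropies.

\texttt{MSC: 37K10, 39A20}

\texttt{Keywords: Hietarinta-Viallet map, algebraic entropy, higher order recurrence, singularity pattern}
\end{abstract}

\section{Introduction}
Singularity confinement \cite{SC} and slow growth of degrees \cite{BV} are two standard signs of integrability for a discrete equation.
For a birational mapping $\phi$ of $\mathbb{P}^N$, the growth is measured by the {\em algebraic entropy}
\[
\lambda:=\lim_{n\to\infty}\frac{\ln\deg\phi^n}{n},
\]
or by the {\em dynamical degree} $\Lambda:=e^\lambda$.
Hietarinta and Viallet \cite{HV} found that a confining mapping can have $\lambda>0$. Their example is the case $k=2$ of
\begin{equation}\label{HV}
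x_{n+1}=-x_{n-1}+x_n+\frac{1}{x_n^k}\qquad(k\ge2).
\end{equation}
Kanki, Mase and Tokihiro \cite{KMT} factorized the iterates of \eqref{HV} and proved that
\begin{equation}\label{KMTvalue}
\Lambda=\frac{k+1+\sqrt{(k-1)(k+3)}}{2}\quad(k\text{ even}),\qquad
\Lambda=\frac{k+\sqrt{k(k+4)}}{2}\quad(k\text{ odd}).
\end{equation}

The sum of two consecutive copies of \eqref{HV} is $x_n+x_{n-3}=x_{n-1}^{-k}+x_{n-2}^{-k}$. Our subject is the general equation of this shape,
\begin{equation}\label{eq}
x_n+x_{n-N}=\sum_{j\in S}\frac{a_j}{x_{n-j}^{k_j}},
\end{equation}
where $\emptyset\ne S\subset\{1,\dots,N-1\}$, $a_j\in\C\setminus\{0\}$, and the $k_j$ are positive integers.
For mappings of the plane the entropy can be found by blowing up \cite{Takenawa,DF}, but no such general procedure is available for $N\ge3$.

The closest earlier result is due to Kamiya, Kanki, Mase and Tokihiro \cite{KKMT}.
They treated $S=\{p,q\}$, $N=p+q$, with two equal even exponents, and showed that $\Lambda$ is then the largest real root of
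\begin{equation}\label{conj}
\Lambda^N-\sum_{j\in S}k_j\Lambda^{N-j}+1=0.
\end{equation}
They conjectured the same for two pairs $\{j,N-j\}$ of terms with even exponents, provided that
$\min_j(k_jk_{N-j}-1)>\max_jk_j$.\footnote{In the arXiv text of \cite{KKMT} the right-hand side is printed as a maximum of products, in which form the inequality never holds. We read it as the largest exponent.}
They also gave numerical evidence that \eqref{conj} can fail without this condition.

Our main results are theorems \ref{thord}--\ref{thone}, which allow any set $S$, unequal exponents and both parities.
Put $K(z):=\sum_{j\in S}k_jz^j$. When all $k_j\ge2$, the number $1/\Lambda$ is the least positive root of the following equation. The three types, the integers $e_j$ and the polynomial $E=\sum e_jz^j$ are given explicitly in definitions \ref{deftype} and \ref{defe}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
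\begin{tabular}{l|l}
type of \eqref{eq} & equation for $z=1/\Lambda$\\ \hline
ordinary & $K+z^N=1$\\
exceptional & $(1+z^N)K=1$\\
symmetric, some $e_j=0$ & $K+z^NE/(1-z^N)=1+z^N$\\
symmetric, all $e_j>0$ & $K+z^NE=1+z^N$
\end{tabular}
\end{center}
The values \eqref{KMTvalue} come from the last two lines.
Only the last line needs a condition on the coefficients, and only when both parities occur. The condition holds for positive coefficients, and proposition \ref{propres} shows that it cannot be dropped.
Theorem \ref{thone} admits the exponent $1$, and completes the list for positive coefficients and for equal exponents.
The conjecture of \cite{KKMT} is proved, for any number of terms, in corollary \ref{coreven}.

We do not factorize the iterates. We count their zeros and poles, which is the idea of Halburd \cite{Halburd}.
A simplified form of his method is used to predict entropies, also for unconfined singularities and for higher orders \cite{express,unconfined,Um}, and has been justified for confining mappings of the plane \cite{MWRG}.
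Takenawa \cite{Takenawa26} has formulated the counting in terms of divisors in any dimension.
The difficulty is to show that no pattern has been overlooked.
For lattice equations, Mase \cite{Mase} overcame it by proving that every movable singularity is a translate of a basic one; his proof relies on having infinitely many initial variables.
We obtain the analogous statement for \eqref{eq} from the preservation of volume (lemma \ref{lemvol}). Most of the remaining work is to follow the basic pattern for all time.

\section{Degrees and the singularity pattern}
We begin with the more general equation
\begin{equation}\label{gen}
x_n+x_{n-N}=F(x_{n-1},\dots,x_{n-N+1}),
\end{equation}
where $F$ is a Laurent polynomial over $\C$. The initial values $x_{1-N},\dots,x_{-1}$ and $x_0=t$ are indeterminates.
The mapping
\[
\phi:(x_{n-1},\dots,x_{n-N})\mapsto(x_n,\dots,x_{n-N+1})
\]
is birational with Jacobian $\pm1$. In particular any $N$ consecutive terms are algebraically independent over $\C$; we shall simply say {\em independent}.

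Let $L$ be an algebraic closure of $\C(x_{1-N},\dots,x_{-1})$, and let $d_n$ be the degree of $x_n\in L(t)$ as a rational function of $t$.

\begin{Lemma}\label{lemdeg}
We have $\Lambda=\limsup_{n\to\infty}d_n^{1/n}$.
\end{Lemma}
\begin{proof}
Write $x_n=f_n(x_0,\dots,x_{1-N})$, and let $d_{n,i}$ be its degree in $x_{-i}$, so that $d_{n,0}=d_n$. From
\[
x_{n+1}=f_n\bigl(F(x_0,\dots,x_{2-N})-x_{1-N},\,x_0,\dots,x_{2-N}\bigr)
\]
we obtain $d_{n+1,N-1}=d_n$ and $d_{n+1,i}\le d_{n,i+1}+Cd_n$ for $i\le N-2$, where $C$ depends only on $F$.
At most $N$ applications of these relations bound $d_{n,i}$ by a constant times $\max_{m\le n}d_m$.
Hence $d_n\le\deg\phi^n\le C'\max_{m\le n}d_m$. Since $d_n\ge1$ for infinitely many $n$, the lemma follows.
\end{proof}

\begin{Definition}
Put $v_n:=\ord_{t=0}x_n$ and $w_n:=\ord_{t=\infty}x_n$, where poles count negatively. Define the formal series
\[
D:=\sum_{n\ge0}d_nz^n,\quad V:=\sum_{n\ge0}v_nz^n=V^+-V^-,\quad W:=\sum_{n\ge0}w_nz^n=W^+-W^-,
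\]
where $V^+$ and $W^+$ consist of the terms with positive coefficients.
\end{Definition}
A function is {\em regular} at a point if its order there is non-negative, and is a {\em unit} if its order is zero.

\begin{Lemma}\label{lemvol}
Let $\tau\in L$ and $m\ge0$. If $x_{m-N+1},\dots,x_{m-1}$ are regular at $t=\tau$ and $x_m(\tau)=0$, then $\ord_{t=\tau}x_{m+n}=v_n$ for all $n\ge0$.
\end{Lemma}
\begin{proof}
Let $H\subset\C^N$ be the irreducible hypersurface defined by the minimal polynomial of $\tau$.
Since $\tau$ is a simple root of this polynomial, $\ord_{t=\tau}$ is the order along $H$.
The mapping $\phi^m=(x_m,\dots,x_{m-N+1})$ is holomorphic at a general point of $H$ and has Jacobian $\pm1$, so it is locally biholomorphic there.
It sends $H$ into the hyperplane on which the first coordinate vanishes, and therefore locally onto this hyperplane.
Thus the order of $x_{m+n}=f_n\circ\phi^m$ along $H$ equals the order of $f_n$ along the hyperplane, which is $v_n$.
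\end{proof}

\begin{Theorem}\label{thgen}
For every equation of the form \eqref{gen} we have
\[
D=\frac{V^+W^--V^-W^+}{V}.
\]
\end{Theorem}
\begin{proof}
Let $Z_m$ be the number of $\tau\in L$ at which $x_m$ is the first term that is not a unit, and put $Z:=\sum_{m\ge0}Z_mz^m$.
At such a point $x_m$ is regular, because $x_0=t$ and $F$ is a Laurent polynomial. Hence $x_m(\tau)=0$ and lemma \ref{lemvol} applies.
The orders of $x_n$ on $\mathbb{P}^1(L)$ add up to zero, and the positive ones add up to $d_n$. This means that
\begin{equation}\label{count}
VZ+W=0,\qquad D=V^+Z+W^+.
\end{equation}
It remains to eliminate $Z$.
\end{proof}

We return to \eqref{eq}. A term with a pole contributes nothing to the value of the right-hand side. This leads to the following reduced equations.

\begin{Definition}
For $I\subset\Z/N\Z$, we write $n\in I$ if the class of $n$ lies in $I$, and consider
\[
y_n+y_{n-N}=\sum_{j\in S,\ n-j\in I}a_jy_{n-j}^{-k_j}\qquad(n\in I).\tag{$R_I$}
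\]
Initial data $y_n$ ($n\in I$, $n_0\le n<n_0+N$) in an extension field of $\C$ are {\em good} if $y_n\ne0$ for all $n>n_0$, $n\in I$.
Here $y_{n_0}$ may vanish, as it never occurs in a denominator.
A set $I\ni0$ is {\em good} if the data consisting of $y_0=0$ and independent $y_j$ ($j\in I$, $0<j<N$) are good.
\end{Definition}

\begin{Lemma}\label{lemred}
\begin{enumerate}
\item[(a)] Independent data are good.
\item[(b)] Let $I\subset I'$, and take data $x_n$ for $(R_{I'})$ that are rational functions of one variable.
Suppose that at some point those with $n\notin I$ have poles, while those with $n\in I$ are regular and their values are good data for $(R_I)$.
Then at that point $x_n$ is a unit for $n\in I$, $n>n_0$, and $\ord x_{n+N}=\ord x_n$ for $n\in I'\setminus I$, $n\ge n_0$.
\item[(c)] A set containing a good set is good. A set $I\ni0$ is good as soon as one choice of data with $n_0=0$, $y_0=0$ is good.
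\end{enumerate}
\end{Lemma}
\begin{proof}
Each step of $(R_I)$ is birational, which gives (a).
In (b), induction on $n$ shows that the right-hand side of $(R_{I'})$ is regular, and that for $n\in I$ its value is the right-hand side of $(R_I)$. Both assertions follow.
For the first part of (c), add one class $g$ at a time and apply (b) at $y_g=\infty$.
For the second part, the general $y_n$ $(n>0)$ is inductively defined and non-zero at the chosen data, so it is not identically zero.
\end{proof}

\begin{Corollary}\label{corgen}
For every equation of the form \eqref{eq} we have
\begin{equation}\label{DQ}
D=\frac{1}{(1-z^N)(1-Q)},\qquad Q:=\frac{V^-}{V^+}.
\end{equation}
Moreover, $1/\Lambda$ is the largest $r\le1$ such that the series $V$ converges and is positive on $[0,r)$.
\end{Corollary}
\begin{proof}
Lemma \ref{lemred}(a),(b) at $t=\infty$, with $I$ the set of non-zero classes, gives $W=-1/(1-z^N)$. This proves \eqref{DQ}.
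By lemma \ref{lemdeg}, the radius of convergence of $D$ is $1/\Lambda\le1$.
Since $|v_n|\le d_n$ and $0\le Z_n\le d_n$, both $V$ and $Z$ converge on $[0,1/\Lambda)$, and $V>0$ there by \eqref{count}. Thus $r\ge1/\Lambda$.
Conversely, $Z=1/((1-z^N)V)$ has non-negative coefficients and no singularity on $[0,r)$.
By Pringsheim's theorem it converges for $|z|<r$, and so does $D=V^+Z$.
\end{proof}

In all the cases below we shall find that $v_n=O(n)$ and that $Q$ is rational.
Then \eqref{DQ} is a linear recurrence for the degrees, and $1/\Lambda$ is the least root of $Q=1$ in $(0,1)$, or is $1$ if there is no such root.

\section{Algebraic entropy of the mapping \eqref{eq}}
\begin{Definition}\label{deftype}
Put $S':=\{N-j:j\in S\}$ and $T:=S'\setminus S$. For $j\in S'$ put $b_j:=a_{N-j}$ and $l_j:=k_{N-j}$. We call equation \eqref{eq}
\begin{itemize}
\item {\em symmetric} if $T=\emptyset$, that is, if $S=S'$;
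\item {\em exceptional} if $T\ne\emptyset$ and, for every $j\in T$, the exponent $l_j$ is even and $j-S\subset S$ modulo $N$;
\item {\em ordinary} otherwise.
\end{itemize}
\end{Definition}
For example, $S=\{1,\dots,N-2\}$ is exceptional for even $k_1$ and ordinary for odd $k_1$.
Two lemmas are common to all three types.

\begin{Lemma}\label{lempair}
If $j\in S\cap S'$ and $k_jl_j\ge2$, then $\{0,j\}$ is good.
\end{Lemma}
\begin{proof}
List the terms in order as $\xi_0=0$, $\xi_1=y_j$, $\xi_2=y_N,\dots$. Then
\[
\xi_{2i}+\xi_{2i-2}=b_j\xi_{2i-1}^{-l_j},\qquad \xi_{2i+1}+\xi_{2i-1}=a_j\xi_{2i}^{-k_j}\qquad(i\ge1).
\]
If $k_j,l_j\ge2$, we argue as in \cite[Lemma 2]{KMT}: the degrees in $\xi_1$ begin with $0,1$ and satisfy $\deg\xi_{i+1}\ge2\deg\xi_i-\deg\xi_{i-1}$, so they increase strictly.
If $l_j=1$, induction gives $\xi_{2i}\sim(-1)^{i-1}ib_j/\xi_1$ and $\xi_{2i+1}\sim(-1)^i\xi_1$ as $\xi_1\to0$.
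If $k_j=1$, it gives $\xi_{2i}\sim(-1)^{i-1}\xi_2$ and $\xi_{2i+1}\sim(-1)^{i-1}ia_j/\xi_2$ as $\xi_1\to\infty$.
\end{proof}

From now on, orders and expansions of the $x_n$ refer to $t=0$, and $\bar f$ denotes the value of $f$ there.
For $0<j<N$ we separate from $x_{mN+j}$ the contribution of $x_0,x_N,\dots,x_{mN}$, by writing
\begin{equation}\label{split}
(-1)^mx_{mN+j}=a_j\sigma_{j,m}+\rho_{j,m},\qquad \sigma_{j,m}:=\sum_{i=0}^m(-1)^ix_{iN}^{-k_j}.
\end{equation}
Terms with the factor $a_j$ are omitted when $j\notin S$. Then $\rho_{j,-1}=-x_{j-N}$, and \eqref{eq} becomes
\begin{align}
\rho_{j,m}&=\rho_{j,m-1}+(-1)^m\sum_{i\in S,\ i\ne j}a_ix_{mN+j-i}^{-k_i},\label{rho}\\
\Delta_m&:=x_{(m+1)N}+x_{mN}=\sum_{j\in S'}b_jx_{mN+j}^{-l_j}.\label{Delta}
\end{align}

\begin{Lemma}\label{lemround}
Let $M\ge1$, and suppose that $\sigma_{j,m}$ has a pole for all $j\in S$ and $0\le m<M$.
\begin{enumerate}
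\item[(a)] For each $0\le m<M$, the functions $\rho_{1,m},\dots,\rho_{N-1,m}$ are regular with independent values.
Hence $v_{mN+j}=\ord\sigma_{j,m}$ for $j\in S$, and $v_{mN+j}=0$ for the other $j$ with $0<j<N$.
\item[(b)] Put $\eta_j:=a_j\sigma_{j,M}+\rho_{j,M-1}$ and $I:=\{0\}\cup\{j:\eta_j\text{ is regular}\}$.
Suppose that $\bar x_{MN}=0$, that the $\bar\eta_j$ $(j\in I\setminus\{0\})$ are independent, and that $I$ is good.
Then for all $n>MN$ we have $v_n=0$ if $n\in I$, and $v_n=\ord\sigma_{j,M}$ if $n\equiv j\notin I$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) We show by induction on $mN+j$ that
\[
\rho_{1,m},\dots,\rho_{j,m},\ \rho_{j+1,m-1},\dots,\rho_{N-1,m-1}
\]
are regular with independent values. This is true of the initial list $(\rho_{j,-1})_j$.
The sum in \eqref{rho} involves only $x_{mN+g}$ with $0<g<j$ and $x_{(m-1)N+g}$ with $j<g<N$.
Each of these either has a pole or is, up to sign, the $g$-th entry of the list, which is a unit.
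So each step adds to one of the values a rational function of the others, and independence is preserved.

(b) The difference $(-1)^Mx_{MN+j}-\eta_j$ is the last term of \eqref{rho} with $m=M$.
Moreover $x_{(M-1)N+g}$ has a pole for $g\in S$, and equals $\pm\eta_g$ for $g\notin S$.
Replace $\eta_j$ by $(-1)^Mx_{MN+j}$ for $j=1,2,\dots$ in turn.
The same induction shows that these differences are regular and that the $\bar x_{MN+j}$ $(j\in I\setminus\{0\})$ are independent.
Now apply lemma \ref{lemred}(b) with $n_0=MN$.
\end{proof}

Since $\sigma_{j,0}=t^{-k_j}$, the hypothesis on the poles always holds for $M=1$.

\subsection{The ordinary case}
\begin{Theorem}\label{thord}
If \eqref{eq} is ordinary, then $Q=K/(1-z^N)$, for all exponents and all coefficients.
\end{Theorem}
\begin{proof}
By lemma \ref{lemround}(a), $v_j=-k_j$ for $j\in S$, and the other $\bar x_j$ $(0<j<N)$ are independent.
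If the complement of $S$ in $\Z/N\Z$ is good, lemma \ref{lemred}(b) gives $V=1-K/(1-z^N)$, as required.
So it suffices to find a good set $I$ disjoint from $S$.

For any $I\ni0$ disjoint from $S$, the terms with $n\not\equiv0$ solve $(R_{I\setminus\{0\}})$ and never vanish, by lemma \ref{lemred}(a).
Thus we only need
\[
Y_m:=(-1)^{m-1}y_{mN}=\sum_{i=0}^{m-1}(-1)^i\sum_{j\in T\cap I}b_jy_{iN+j}^{-l_j}\ne0\qquad(m\ge1).
\]
If $l_j$ is odd for some $j\in T$, take $I=\{0,j\}$. Then $Y_m=mb_jy_j^{-l_j}$.

Otherwise all $l_j$ $(j\in T)$ are even, and there are $j\in T$ and a class $g\notin S$ with $j-g\in S$. Subscripts of $a$ and $k$ are read modulo $N$.
Note that $g\ne0,j$, and take $I=\{0,j,g\}$. There are three cases.

(i) Suppose $g-j\notin S$. The terms of class $g$ only alternate in sign, so
\[
(-1)^iy_{iN+j}=y_j+\beta\sum_{r=1}^i(-1)^{r(k_{j-g}+1)},
\]
where $\beta\ne0$ depends only on $y_g$. The last sum is non-zero for odd $i$.
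Hence every summand of $Y_m$ with a pole at $y_j=0$ equals $b_jy_j^{-l_j}$. There is one for $i=0$, so $Y_m\ne0$.

(ii) Suppose $g-j\in S$ and $k_{j-g}k_{g-j}\ge2$.
Let $y_{n_0}$ be the earliest term occurring in $Y_m$, and use it and the next term of $(R_{\{j,g\}})$ as independent variables.
By lemma \ref{lempair}, translated by $n_0$, and lemma \ref{lemred}(b), all later terms of $(R_{\{j,g\}})$ are units at $y_{n_0}=0$. So $Y_m$ has a pole there.

(iii) Suppose $g-j\in S$ and $k_{j-g}=k_{g-j}=1$. Let $\pi_i$ be the product of $y_{iN+j}$ and the next term of class $g$. Then
\[
y_{(i+1)N+j}=-y_{iN+j}(1-a_{j-g}/\pi_i),\qquad \pi_{i+1}=\pi_i+a_{g-j}-a_{j-g}.
\]
In the variables $y_j,\pi_0$, each term of class $j$ is $y_j$ times a function of $\pi_0$, and each term of class $g$ is $y_j^{-1}$ times such a function.
As $\pi_0\to\infty$, the coefficient of $y_j^{-l_j}$ in $Y_m$ is
\[
b_j\sum_{i=0}^{m-1}(-1)^i\bigl(1+i\,l_ja_{j-g}/\pi_0\bigr)+O(\pi_0^{-2}).
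\]
It is non-zero, since $\sum_{i<m}(-1)^i=1$ for odd $m$ and $\sum_{i<m}(-1)^ii=-m/2$ for even $m$.
\end{proof}

\subsection{The exceptional case}
\begin{Theorem}\label{thexc}
If \eqref{eq} is exceptional and all $k_j\ge2$, then $Q=(1+z^N)K$ for all coefficients.
\end{Theorem}
\begin{proof}
We prove that $x_{2mN}=t+O(t^2)$ and that $x_{(2m+1)N}$ is a unit. Assume this for $x_0,x_N,\dots,x_{2mN}$. Then
\begin{equation}\label{sigexc}
\sigma_{j,i}\sim(\lfloor i/2\rfloor+1)t^{-k_j}
\end{equation}
for $i\le2m$. By lemma \ref{lemround}(a) and \eqref{Delta}, $\bar x_{(2m+1)N}=\sum_{j\in T}b_j\bar x_{2mN+j}^{-l_j}\ne0$. Hence \eqref{sigexc} holds for $i=2m+1$ too.
For $j\in T$ put
\begin{equation}\label{delta}
\delta_j:=x_{(2m+1)N+j}+x_{2mN+j}=\sum_{i\in S}a_ix_{(2m+1)N+j-i}^{-k_i}.
\end{equation}
Since $j-S\subset S$, every $x_n$ in the last sum has a pole, and $\delta_j=O(t^2)$. Now
\begin{equation}\label{twostep}
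x_{(2m+2)N}-x_{2mN}=\sum_{j\in S'}b_j\Bigl(x_{(2m+1)N+j}^{-l_j}-x_{2mN+j}^{-l_j}\Bigr).
\end{equation}
The summands with $j\in S$ are $O(t^2)$, and those with $j\in T$ are $O(\delta_j)$ because $l_j$ is even.
This completes the induction. Therefore $V^+=1/(1-z^{2N})$ and $V^-=K/(1-z^N)$.
\end{proof}

\subsection{The symmetric case}
\begin{Definition}\label{defe}
For a symmetric equation put
\[
\mu:=\min_{j\in S}k_jl_j,\quad \kappa:=\min_{j\in S}k_j(l_j+1),\quad
\Pi(t):=\sum_{j\in S}b_ja_j^{-l_j}t^{k_jl_j},\quad \nu:=\min(\ord\Pi,\kappa),
\]
with $\ord0=\infty$. Let $e_j:=k_j$ for odd $k_j$, and $e_j:=\max(k_j+1-\nu,0)$ for even $k_j$. Finally put
\[
E(z):=\sum_{j\in S}e_jz^j,\qquad
C_m:=\sum_{i=0}^m\ \sum_{j:\,k_jl_j=\mu}\frac{b_j}{((2i+1)a_j)^{l_j}}.
\]
\end{Definition}
We have $\nu\ge\mu$, with equality exactly when $C_0\ne0$. For positive coefficients every $C_m$ is positive.

\begin{Theorem}\label{thsym}
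Let \eqref{eq} be symmetric with all $k_j\ge2$.
\begin{enumerate}
\item[(a)] If $e_j=0$ for some $j\in S$, then
\[
Q=\frac{1}{1+z^N}\Bigl(K+\frac{z^NE}{1-z^N}\Bigr).
\]
\item[(b)] Suppose that all $e_j>0$. If some exponent is even, suppose also that $C_m\ne0$ for all $m\ge0$. Then
\[
Q=\frac{K+z^NE}{1+z^N}.
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
Substituting $x_j=a_jt^{-k_j}+\rho_{j,0}$ in \eqref{Delta}, we get
\begin{equation}\label{Delta0}
\Delta_0=\Pi(t)-t^\kappa\sum_{i:\,k_i(l_i+1)=\kappa}l_ib_ia_i^{-l_i-1}\bar\rho_{i,0}+O(t^{\kappa+1}).
\end{equation}
The $\bar\rho_{i,0}$ are independent, so $\ord\Delta_0=\nu\ge2$. Since $x_N=-t+\Delta_0$, we have
\[
\sigma_{j,1}\sim2t^{-k_j}\quad(k_j\text{ odd}),\qquad
\sigma_{j,1}\sim-k_j\Delta_0t^{-k_j-1}\quad(k_j\text{ even}).
\]
Thus $\sigma_{j,1}$ has a pole of order $e_j$ if $e_j>0$, and is regular otherwise.

(a) We apply lemma \ref{lemround}(b) with $M=1$. The set $I$ is the complement of $\{j\in S:e_j>0\}$, and it is good by lemma \ref{lempair}.
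If $e_j=0$, then $\bar\sigma_{j,1}$ is a constant unless $k_j+1=\nu=\kappa$.
In that event $\kappa$ is odd, so the sum in \eqref{Delta0} involves only indices with odd $k_i$, and these lie outside $I$.
Hence $\bar\eta_j-\bar\rho_{j,0}\in\C(\bar\rho_{i,0}:i\notin I)$ for all $j\in I\setminus\{0\}$, and the $\bar\eta_j$ are independent.
We conclude that $V^+=1+z^N$ and $V^-=K+z^NE/(1-z^N)$.

(b) We prove by induction on $m$ that $x_{mN}=(-1)^mt+O(t^2)$, and that $\sigma_{j,m}$ has a pole of order $k_j$ for even $m$ and of order $e_j$ for odd $m$.
This is clear for $m=0$. If it holds below $m$, lemma \ref{lemround}(a) gives $\Delta_{m-1}=O(t^2)$, which proves the assertion on $x_{mN}$.
It follows that $\sigma_{j,m}\sim(m+1)t^{-k_j}$ for odd $k_j$, and that $\sigma_{j,m}\sim t^{-k_j}$ for even $k_j$ and even $m$.

There remains the case of even $k_j$ and $m=2r+1$.
Here $\nu=\mu$, and every even exponent is at least $\mu$ because all $e_i>0$. Hence $k_il_i=\mu$ forces both $k_i$ and $l_i$ to be odd.
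So for $0\le s\le r$ we have $\Delta_{2s}=(C_s-C_{s-1})t^\mu+O(t^{\mu+1})$, where $C_{-1}:=0$. Therefore
\begin{equation}\label{sigodd}
\sigma_{j,2r+1}=\sum_{s=0}^r\Bigl(x_{2sN}^{-k_j}-(x_{2sN}-\Delta_{2s})^{-k_j}\Bigr)=-k_jC_rt^{-e_j}+O(t^{1-e_j}).
\end{equation}
This completes the induction. Thus $V^+=1/(1-z^N)$ and $V^-=(K+z^NE)/(1-z^{2N})$.
\end{proof}

\begin{Corollary}\label{coreven}
Let \eqref{eq} be symmetric with even exponents and arbitrary coefficients. Then theorem \ref{thsym}(a) applies.
The dynamical degree is the largest real root of \eqref{conj} if and only if $\max_jk_j<\nu$.
This holds in particular if $\max_jk_j<\min_jk_jk_{N-j}$, and hence under the hypothesis conjectured in \cite{KKMT}.
\end{Corollary}
\begin{proof}
The smallest exponent is less than $\mu\le\nu$, so some $e_j$ vanishes. Thus $V=(1-K+z^N)-z^NE/(1-z^N)$.
The least positive root $z_0$ of $1-K+z^N$ lies in $(0,1]$, and is the reciprocal of the largest real root of \eqref{conj}.
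If $\max k_j<\nu$, then $E=0$ and $\Lambda=1/z_0$. Otherwise $E>0$ on $(0,1]$, and $V$ has a zero in $(0,z_0)$.
\end{proof}

The numerical counterexample in \cite{KKMT} is $x_n+x_{n-6}=x_{n-1}^{-2}+x_{n-3}^{-4}+x_{n-5}^{-2}$.
Its dynamical degree was estimated there to lie in $(2.61832,2.61835)$, whereas \eqref{conj} gives $2.61803\dots$.
Here $\nu=4$ and $E=z^3$, so the correct equation is
\[
(1-z^6)(1-2z-4z^3-2z^5+z^6)=z^9,
\]
which gives $\Lambda=2.61833\dots$.

\begin{Corollary}\label{corodd}
Let \eqref{eq} be symmetric with odd exponents $k_j\ge3$ and arbitrary coefficients.
Then $\Lambda$ is the positive root of $\Lambda^N=\sum_{j\in S}k_j\Lambda^{N-j}$.
\end{Corollary}
\begin{proof}
Theorem \ref{thsym}(b) applies with $E=K$, and gives $Q=K$.
\end{proof}

The solutions of \eqref{HV} are special solutions of the equation with $N=3$ and $K=k(z+z^2)$, but they have the same series $V$.
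For odd $k$, the third order equation gives $x_{3m}\sim(-1)^mt$ and $x_{3m+1}\sim x_{3m+2}\sim(-1)^m(m+1)t^{-k}$.
For even $k$ it gives $x_1\sim x_2\sim t^{-k}$, $x_3=-t+O(t^{k^2})$ and $\bar x_4=x_{-1}$; the later terms are units because the degrees of their values increase, as in lemma \ref{lempair}.
In both cases lemma \ref{lemred}(b) gives $W=-(1+z)/(1-z^3)$.
Theorem \ref{thgen}, applied directly to \eqref{HV}, now yields $(1+z)$ times the series \eqref{DQ}, and we recover \eqref{KMTvalue}.

The condition on $C_m$ in theorem \ref{thsym}(b) is needed. Without it no finite list of values of $\Lambda$ exists, even for fixed exponents.

\begin{Proposition}\label{propres}
As the coefficients vary, the entropy of
\[
x_n+x_{n-4}=\frac{a_1}{x_{n-1}^3}+\frac{a_2}{x_{n-2}^{16}}+\frac{a_3}{x_{n-3}^5}
\]
takes infinitely many values.
\end{Proposition}
\begin{proof}
We have $\mu=15$ and
\[
C_m=\frac{a_3}{a_1^5}\sum_{i=0}^m(2i+1)^{-5}+\frac{a_1}{a_3^3}\sum_{i=0}^m(2i+1)^{-3}.
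\]
The ratio of the two sums is strictly monotonic in $m$. So for any $r\ge1$ we can choose the coefficients such that $C_m=0$ exactly for $m=r$.
Then $e_2=2$, and the induction in theorem \ref{thsym}(b) is valid for $m<M:=2r+1$.

For these $m$ we have $\Delta_m=O(t^{15})$. Hence $x_{4m}=(-1)^mt(1+O(t^{14}))$ for $m\le M$, and then $\Delta_{2s}=(C_s-C_{s-1})t^{15}+O(t^{18})$ for $s\le r$.
The sum in \eqref{sigodd} gives $\sigma_{2,M}=-16C_rt^{-2}+O(t)=O(t)$.
Lemma \ref{lemround}(b) therefore applies with $I=\{0,2\}$ and $\bar\eta_2=\bar\rho_{2,M-1}$. It shows that $V$ equals
\[
V_r:=\sum_{m=0}^{2r+1}z^{4m}-\frac{3z+5z^3}{1-z^4}-16\sum_{i=0}^rz^{8i+2}-2\sum_{i=0}^{r-1}z^{8i+6}.
\]
Each $V_r$ has a zero in $(0,1)$, and $V_r-V_{r+1}=z^{8r+6}(2-z^2+16z^4-z^6)>0$ on this interval.
So the entropy increases strictly with $r$.
\end{proof}

\section{Equations in which the exponent $1$ occurs}
Theorem \ref{thord} already allows $k_j=1$. For the other two types, the exponent $1$ can change the leading coefficient of a returning zero, and new patterns appear. Put
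\[
U:=\{j\in S\cap S':k_j=l_j=1\},\qquad c:=\sum_{j\in U}\frac{b_j}{a_j}.
\]
For an exceptional equation and $j\in T$, put
\[
\theta_j:=\sum_{i+g=N+j}\frac{a_i}{a_g}-\sum_{i+g=j}\frac{a_i}{a_g},
\]
where $i,g$ run over the elements of $S$ with $k_i=k_g=1$.

\begin{Theorem}\label{thone}
\begin{enumerate}
\item[(a)] Let \eqref{eq} be symmetric with all $k_j=1$ and arbitrary coefficients.
If $c=1+1/M$ for a positive integer $M$, then $Q=K(1-z^{MN})/(1-z^{(M+1)N})$. Otherwise $Q=K$.
\item[(b)] Let the coefficients be positive and the exponents $k_j\ge1$ arbitrary.
\begin{enumerate}
\item[(i)] If \eqref{eq} is symmetric and $U=\emptyset$, the formulae of theorem \ref{thsym} hold.
\item[(ii)] If \eqref{eq} is symmetric and $U\ne\emptyset$, then $Q=K$ for $c\ne2$, and
\[
Q=\frac{K-z^N\sum_{j\in S}z^j}{1-z^{2N}}\qquad\text{for }c=2.
\]
\item[(iii)] If \eqref{eq} is exceptional, then $Q=(1+z^N)K$, unless $c=1$ and all $\theta_j=0$. In that case
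\[
Q=\frac{K-z^{2N}\sum_{k_j\ \mathrm{odd}}z^j}{(1-z^N)(1+z^{2N})}.
\]
\end{enumerate}
\end{enumerate}
\end{Theorem}
The proof uses the same lemmas as before and is given in the appendix.

\begin{Corollary}
For positive coefficients, \eqref{eq} has zero entropy in exactly two cases:
$S=\{N/2\}$ with $k_{N/2}\le2$, and $S=\{p,N-p\}$, $2p\ne N$, with $k_p=k_{N-p}=1$ and $a_p=a_{N-p}$.
\end{Corollary}
\begin{proof}
Zero entropy means $Q<1$ on $(0,1)$, which requires $\lim_{z\to1}Q\le1$.
In theorems \ref{thord} and \ref{thone}(b) this leaves only the listed cases.
There $Q=z^{N/2}$ or $Q=(z^p+z^{N-p})/(1+z^N)$ with $0<p<N$, and both are less than $1$ on $(0,1)$.
\end{proof}
These are the familiar integrable cases: interlaced second order mappings, and reductions of the discrete KdV equation (see \cite{Um,stair}). The point of the corollary is that there are no others.

\section{Concluding remarks and discussions}
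We have shown that the entropy of \eqref{eq} is always determined by the orders of the iterates along the single hyperplane $x_0=0$.
The entropy is now known explicitly for every $N$, $S$ and $(k_j)$ when the coefficients are positive.
For equal exponents $k\ge1$, and for exponents $k_j\ge2$ of one parity, it is known for all complex coefficients.
The parity dichotomy of \cite{KMT} turns out to be the simplest instance of theorem \ref{thsym}, in which a pole may also be cancelled only in part.

Two situations are covered by corollary \ref{corgen} but not by a closed formula.
One is that of theorem \ref{thsym}(b) with mixed parities and some $C_m=0$, illustrated by proposition \ref{propres}.
The other is that of symmetric or exceptional equations which mix the exponent $1$ with larger ones and whose coefficients are not all positive.
We do not know whether $V$ is always rational in these cases.

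Theorem \ref{thgen} holds for any Laurent polynomial $F$. It would be interesting to evaluate $V$ and $W$ when $F$ contains products of several variables.

\appendix
\section{Appendix: proof of theorem \ref{thone}}
Let $h=1$ for a symmetric equation and $h=2$ for an exceptional one, and put
\[
u_m:=(-1)^{hm}x_{hmN},\qquad s_m:=\sum_{i=0}^m1/u_i.
\]
By theorems \ref{thexc} and \ref{thsym}, we may assume that some exponent equals $1$.

\subsection{The symmetric case with $U=\emptyset$}
Here the coefficients are positive and $\nu=\mu\ge2$. The proof of theorem \ref{thsym}(a) uses only $\mu\ge2$, so it remains valid.

Suppose that all $e_j>0$. We prove inductively that $u_m$ is asymptotic to a positive multiple of $t$, and $\sigma_{j,m}$ to a positive multiple of $t^{-k_j}$, with one exception:
for even $k_j$ and odd $m$, $\sigma_{j,m}$ is asymptotic to a negative multiple of $t^{-e_j}$, where $e_j=k_j+1-\mu<k_j$.
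Recall that $\sigma_{j,m}=\sum_{i\le m}(-1)^{i(k_j+1)}u_i^{-k_j}$.

If $m$ is even, $\Delta_m$ is asymptotic to a positive multiple of $t^\mu$, and $u_{m+1}=u_m-\Delta_m\sim u_m$.
Then $u_m^{-k_j}-u_{m+1}^{-k_j}$ is asymptotic to a negative multiple of $t^{\mu-k_j-1}$, and the claims for $m+1$ follow.

If $m$ is odd, then $u_{m+1}=u_m+\Delta_m$. A summand of $\Delta_m$ is $O(t^2)$ unless $l_j=e_j=1$.
In that case $k_j$ is even, because $U=\emptyset$, and the summand $b_j/x_{mN+j}\sim-b_j/(a_j\sigma_{j,m})$ is asymptotic to a positive multiple of $t$.
Again the claims for $m+1$ follow. This proves (b)(i).

\subsection{Leading coefficients of the returning zeros}
In the remaining cases put
\[
\hat c:=c\quad(h=1),\qquad \hat c:=2c-\sum_{j\in T}b_jl_j\theta_j\bar x_j^{-l_j-1}\quad(h=2).
\]
Suppose that $u_0,\dots,u_m$ have simple zeros, and that $\ord\sigma_{j,i}=-k_j$ for all $j\in S$ and $i\le hm$.
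For $h=2$, the terms $x_{(2i+1)N}$ $(i\le m)$ are then units, as in theorem \ref{thexc}.
For $k_g=1$ we have $\sigma_{g,hm}=s_m+O(1)$, so $s_m$ has a simple pole. We claim that
\begin{equation}\label{lead}
u_{m+1}=u_m-\hat c/s_m+O(t^2).
\end{equation}
For $h=1$ this follows from \eqref{split} and \eqref{Delta}.
For $h=2$, each $j\in U$ contributes $-2b_j/(a_js_m)+O(t^2)$ to \eqref{twostep}, and the other $j\in S\cap S'$ contribute $O(t^2)$.
For $j\in T$, \eqref{delta} gives $\delta_j=\theta_j/s_m+O(t^2)$, and $\bar x_{2mN+j}=\bar x_j$ because $j-S\subset S$.
So $j$ contributes $b_jl_j\theta_j\bar x_j^{-l_j-1}/s_m+O(t^2)$. This proves \eqref{lead}.

Let $\hat c\ne1$ and $\gamma:=1/(\hat c-1)$. From \eqref{lead} we obtain inductively, as $t\to0$,
\[
\frac{t}{u_m}\to(-1)^m\binom{\gamma}{m},\qquad
ts_m\to(-1)^m\binom{\gamma-1}{m},\qquad
t^{k_j}\sigma_{j,hm}\to1+\sum_{i=1}^m\pm\binom{\gamma}{i}^{k_j}.
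\]
Indeed the first two limits give $u_ms_m\to(\gamma-m)/\gamma$, and then $u_{m+1}/u_m\to-(m+1)/(\gamma-m)$.
The induction continues as long as the third limit is non-zero for every $j\in S$. It continues forever in the following cases.
\begin{itemize}
\item $\hat c\notin\C$. The limit is a polynomial in the transcendental $\gamma$ with constant term $1$.
\item $\hat c=0$ and $h=2$. The limit is $m+1$.
\item $\hat c>2$. Then $0<\gamma<1$, and $\sum_{i=1}^m|\binom{\gamma}{i}|=1-(-1)^m\binom{\gamma-1}{m}<1$.
\item $h=1$, all $k_j=1$, and $\gamma$ is not a positive integer. The limit is $(-1)^m\binom{\gamma-1}{m}$.
\end{itemize}
In these cases $V^+=1/(1-z^{hN})$ and $V^-=K/(1-z^N)$, as asserted.

For positive coefficients, each pair $j\ne N-j$ in $U$ contributes at least $2$ to $c$, and $j=N/2$ contributes $1$.
So $c\in\{0,1\}\cup[2,\infty)$, where $c=0$ means $U=\emptyset$ and $c=1$ means $U=\{N/2\}$.
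For $h=2$, $\hat c$ is constant only if all $\theta_j=0$. Three cases are therefore left.

\subsection{The case of $h=1$ and $c=1$}
For $h=1$ and $U\ne\emptyset$, equation \eqref{Delta0} gives
\begin{equation}\label{u1}
u_1=(1-c)t+\Bigl(\sum_{j\in U}\frac{b_j}{a_j^2}\bar\rho_{j,0}+\text{const}\Bigr)t^2+O(t^3).
\end{equation}
So $\ord u_1=2$ when $c=1$. Suppose that $\ord u_i=i+1$ for $i\le m$, where $m\ge1$. Then $\ord\sigma_{j,i}=-k_j(i+1)$ for $i\le m$, and
\[
u_{m+1}=u_m-1/s_m+O(t^{2m+2})=u_ms_{m-1}/s_m+O(t^{2m+2})
\]
has order $m+2$. Hence $V^+=1/(1-z^N)^2$ and $V^-=KV^+$, so that $Q=K$.

\subsection{The case of $h=1$, all $k_j=1$ and $c=1+1/M$}\label{secM}
We first show that, for any exponents, $\{0\}\cup U$ is good if $c$ is real and $c>1$.
Take $y_0=0$ and $y_j=a_j/\varepsilon$ for $j\in U$. As $\varepsilon\to0$ we have inductively $(-1)^my_{mN}\sim A_m\varepsilon$ and $(-1)^my_{mN+j}\sim a_jB_m/\varepsilon$ for $m\ge1$, where
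\[
A_0=0,\quad B_0=1,\quad A_{m+1}=A_m-c/B_m,\quad B_{m+1}=B_m+1/A_{m+1}.
\]
These coefficients do not vanish, since $A_{m+1}B_m=m(1-c)-c$ and $A_{m+1}B_{m+1}=(m+1)(1-c)$. So lemma \ref{lemred}(c) applies.

Now let all $k_j=1$ and $\gamma=M$. Then $s_m$ has a simple pole for $m<M$, $u_M$ has a simple zero, and $s_M$ is regular.
Hence all the functions
\[
\eta_j=(-1)^{M-1}\bigl(x_{(M-1)N+j}-a_j/x_{MN}\bigr)
\]
of lemma \ref{lemround}(b) are regular. The mapping $(x_{MN},\eta_1,\dots,\eta_{N-1})$ has Jacobian $\pm1$, as $\phi^M$ does.
By the argument of lemma \ref{lemvol}, it sends $\{t=0\}$ locally onto a coordinate hyperplane, so the $\bar\eta_j$ are independent.
Lemma \ref{lemround}(b) with $I=\Z/N\Z$ gives $V^+=\sum_{m=0}^Mz^{mN}$ and $V^-=K\sum_{m=0}^{M-1}z^{mN}$. This completes (a).

\subsection{The case of $\hat c=2$}
Let $L_0:=\C(\bar x_j:0<j<N,\ j\notin S)$. Consider the vectors $\boldsymbol\rho:=(\bar\rho_{g,0})$ and $\boldsymbol a:=(a_g)$, indexed by the $g\in S$ with $k_g=1$.
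The entries of $\boldsymbol\rho$ are algebraically independent over $L_0$. We claim that
\begin{equation}\label{beta}
u_1=-t+\beta t^2+O(t^3),\qquad \beta-\ell(\boldsymbol\rho)\in L_0,
\end{equation}
for a linear form $\ell$ over $L_0$ with $\ell(\boldsymbol a)=2$. For $h=1$ this is \eqref{u1}.

For $h=2$ we have $U=\{N/2\}$ and all $\theta_j=0$.
Each $x_n$ with $0<n<2N$ has a pole or is a unit with value in $L_0$. So for $k_g=1$ we have, modulo $L_0t^2+O(t^3)$,
\[
-1/x_{N+g}\equiv1/x_g\equiv t/a_g-\bar\rho_{g,0}t^2/a_g^2.
\]
We use this in \eqref{delta} and \eqref{twostep} with $m=0$.
The index $N/2$ contributes $-2t+2\bar\rho_{N/2,0}t^2/a_{N/2}$, and the other indices in $S\cap S'$ contribute $0$.
An index $j\in T$ contributes $t^2$ times a linear form in $\boldsymbol\rho$, whose value at $\boldsymbol a$ is a multiple of $\theta_j=0$. This proves \eqref{beta}.

In particular $\beta\ne0$. Now
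\[
\sigma_{j,1}=t^{-k_j}-(-u_1)^{-k_j}\quad(h=1),\qquad
\sigma_{j,2}=t^{-k_j}-x_N^{-k_j}+u_1^{-k_j}\quad(h=2).
\]
So $\sigma_{j,h}$ has order $1-k_j$, except that its order is $-k_j$ if $h=2$ and $k_j$ is even.
In lemma \ref{lemround}(b) with $M=h$, the set $I$ is thus the complement of $\{j\in S:k_j\ge2\}$.

The $\bar\eta_j$ with $j\notin S$ are independent and lie in $L_0$.
The vector $(\bar\eta_g)_{k_g=1}$ differs from $\boldsymbol\rho-\ell(\boldsymbol\rho)\boldsymbol a$ by a vector over $L_0$.
The linear map $\boldsymbol\rho\mapsto\boldsymbol\rho-\ell(\boldsymbol\rho)\boldsymbol a$ is an involution because $\ell(\boldsymbol a)=2$. Hence all the $\bar\eta_j$ $(j\in I\setminus\{0\})$ are independent.

It remains to see that $I$ is good. For $h=1$ it contains $\{0\}\cup U$, which is good by section \ref{secM}.
For $h=2$ it contains $\{0,N/2,j\}$ with $j\in T$. For this set take $y_0=0$, $y_j=1/\varepsilon$ and $y_{N/2}=\xi\varepsilon^{-l_j}$, with an indeterminate $\xi$.
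Writing $a=a_{N/2}$, we have inductively, as $\varepsilon\to0$ and for $m\ge1$,
\[
y_{mN}\sim A_m\varepsilon^{l_j},\qquad y_{mN+N/2}\sim B_m\varepsilon^{-l_j},\qquad y_{mN+j}\sim(-1)^m/\varepsilon,
\]
where $A_0=0$, $B_0=\xi$ and
\[
A_{m+1}B_m=a-A_mB_m+b_jB_m,\qquad A_{m+1}B_{m+1}=A_mB_m-b_jB_m.
\]
As $\xi\to0$, these relations give $A_{m+1}B_m\sim a$, $A_{m+1}B_{m+1}\sim-b_j\xi$ and $B_m=O(\xi^{m+1})$.
So no $A_m$ or $B_m$ with $m\ge1$ vanishes, and $I$ is good by lemma \ref{lemred}(c).

Lemma \ref{lemround}(b) now gives $V^+=1+z^{hN}$ and $V^-=(K-z^{hN}\sum_jz^j)/(1-z^N)$.
The sum runs over all $j\in S$ if $h=1$, and over the $j$ with odd $k_j$ if $h=2$. This completes (b)(ii) and (b)(iii). \qed

\end{document}
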